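\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\rule{2mm}{2mm}\medskip}
\numberwithin{equation}{section}

\title{PRESCRIBING SCALAR AND BOUNDARY MEAN CURVATURE\\
IN DIMENSION $n\geq4$:\\ A PRIORI ESTIMATES AND GENERIC SOLVABILITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. - We determine exactly where conformal metrics with scalar curvature $K$ and boundary mean curvature $H$ can blow up, on compact manifolds of any dimension $n\geq4$. The function $K$ may be positive or negative. No energy bound, flatness, symmetry or closeness to constants is assumed. We deduce compactness and existence theorems, and show that on a manifold of positive type, for every $H$, a $C^1$-generic positive $K$ can be prescribed. We also answer a Liouville question of Djadli, Malchiodi and Ould Ahmedou.

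\section{Introduction}

Let $(M,g)$ be a compact connected manifold of dimension $n\geq3$ with nonempty boundary, and put $p=\frac{n+2}{n-2}$, $q=\frac{n}{n-2}$. The metric $u^{4/(n-2)}g$ has scalar curvature $K$ and boundary mean curvature $H$ precisely when $u>0$ solves
\begin{equation}\label{eq:P}
\begin{cases}
-4\frac{n-1}{n-2}\Delta_gu+R_gu=Ku^{p} & \text{in }M,\\
\frac{2}{n-2}\pa_\nu u+h_gu=Hu^{q} & \text{on }\pa M,
\end{cases}
\end{equation}
where $\nu$ is the outer normal. The manifold is of {\em positive type} if the linear operator on the left is coercive. The basic question is to decide for which pairs $(K,H)$ this problem is solvable.

The study of \eqref{eq:P} goes back to Cherrier \cite{ch}. Constant curvatures were treated by Escobar \cite{e2} and by Han and Li \cite{hl1}, \cite{hl2}. For constants, a priori bounds can fail from dimension nine on, see Gong, Kim, Musso and Wei \cite{gkmw}. Curvatures close to constants on the half sphere were considered in \cite{alm}.

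For general data, dimension three is well understood. Following Y.Y. Li \cite{yn}, Djadli, Malchiodi and Ould Ahmedou \cite{dmo} proved compactness and a degree formula on $S^3_+$ for generic pairs with $K>0$. For $K<0$, Cruz-Bl\'azquez, Malchiodi and Ruiz \cite{cmr} found that solutions may blow up with infinite volume, and obtained min-max solutions when $n=3$. Both works use the fact that in this dimension concentration of finite volume is isolated and simple.

This fact fails in higher dimensions, where bubbles can cluster at the boundary \cite{ab2}. The analysis of half spheres in \cite{beo}, \cite{ab1} therefore concerns sequences with bounded energy, and takes $H\equiv0$. Without an energy bound, the closest result is that of Chen and Lin \cite{cl}: for the flat metric, moving planes exclude interior blow up where $\n K\neq0$. Our purpose is to obtain the sharp estimate of this kind up to the boundary, for any metric, any $H$ and either sign of $K$.

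\medskip

Let $K\in C^1(M)$ vanish nowhere and let $H\in C^1(\pa M)$. Set
$$
\cD=H\sqrt{\frac{n(n-1)}{|K|}},\qquad
\Gamma=\begin{cases}\pa M&\text{if }K>0,\\ \{\cD>1\}&\text{if }K<0.\end{cases}
$$
We call $(K,H)$ {\em admissible} if $K>0$, or if $K<0$ and $1$ is a regular value of $\cD$. On $\Gamma$ define
\begin{equation}\label{eq:phi}
\varphi=|K|^{-\frac{n-2}{2}}\cdot
\begin{cases}
\int_0^\theta\sin^{n-3}t\,dt,\quad \cot\theta=\cD,\ \theta\in(0,\pi)&\text{if }K>0,\\
\int_0^\theta\sinh^{n-3}t\,dt,\quad \coth\theta=\cD&\text{if }K<0.
\end{cases}
\end{equation}
Up to a dimensional factor, this is the energy of a boundary bubble. Finally, let
$$
\cZ=\{x\in M: K>0,\ \n K=0\}\ \cup\ \{x\in\Gamma:\n'\varphi=0,\ \pa_\nu K\geq0\},
$$
where $\n'$ is the gradient along $\pa M$. Our first result says that $\cZ$ is exactly the set of possible blow up points.

\begin{thm}\label{t:1}
Let $n\geq4$ and let $(K,H)$ be admissible.

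(a) If $(K_k,H_k)\to(K,H)$ in $C^1$ and $u_k$ solves \eqref{eq:P} with data $(K_k,H_k)$, then $\{u_k\}$ is uniformly bounded on compact subsets of $M\setminus\cZ$.

(b) If $M$ is of positive type and $x_0\in\cZ$, there are $K_k\to K$ in $C^1$, solutions $u_k$ with data $(K_k,H)$, and points $x_k\to x_0$ with $u_k(x_k)\to\infty$.
\end{thm}

\begin{thm}\label{t:2}
Let $n\geq4$, let $M$ be of positive type, and let $(K,H)$ be admissible with $\cZ=\emptyset$. For $\alpha\in(0,1)$ there is $R$ such that all solutions of \eqref{eq:P} satisfy
$$
R^{-1}\leq u\leq R,\qquad \|u\|_{C^{1,\alpha}(M)}\leq R.
$$
If $K>0$, their total Leray-Schauder degree is $-1$. For either sign of $K$, a solution exists provided $\Gamma\neq\emptyset$.
\end{thm}

For instance, let $K<0$ and $\pa_\nu K<0$ on $\pa M$. Then in every dimension $n\geq4$ one can prescribe any $H$ such that $\max\cD>1$ and $1$ is a regular value of $\cD$.

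The two theorems together settle the existence question for generic $C^1$ data.

\begin{thm}\label{t:3}
Let $n\geq4$, let $M$ be of positive type, and fix any $H\in C^1(\pa M)$. Let $\mathcal K\subset C^1(M)$ be the open set of nowhere vanishing $K$ with $\Gamma\neq\emptyset$; it contains all positive functions. Then \eqref{eq:P} is solvable for all $K$ in an open dense subset of $\mathcal K$. For $K$ in a residual subset, the number of solutions is finite if $\cZ=\emptyset$ and infinite otherwise.
\end{thm}

To compute the degree we lower the exponents, and meet the problem
\begin{equation}\label{eq:L}
-\Delta u=u^r,\quad u>0\quad\text{in }\R^n_+,\qquad \pa_\nu u=au^s\quad\text{on }\pa\R^n_+,
\end{equation}
with $1<r<p$ and $1<s<q$. It has no solution for $a\geq0$, see \cite{lzh}. The absorbing sign, which corresponds to $H<0$, is left open in \cite[Remark 8.7]{dmo}. The answer turns out to depend on the exponents.

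\begin{thm}\label{t:4}
Let $n\geq3$.

(a) If $1<r<p$ and $s=\frac{r+1}{2}$, problem \eqref{eq:L} has no classical solution for any $a\in\R$.

(b) There is $\e=\e(n)>0$ such that \eqref{eq:L} has a bounded solution for every $a<0$ whenever $0<q-s<\e$ and $0<p-r<\e(q-s)$.
\end{thm}

\begin{rem}
(a) Dimension three is a true exception. Take $H\equiv0$ on $S^3_+$ and the function $\tilde K$ from the proof of \cite[Proposition 8.6]{dmo}, for which there is no solution. By \cite[Proposition 8.1]{dmo}, solutions for data tending to $\tilde K$ in $C^1$ cannot blow up. So a whole $C^1$ neighborhood of $\tilde K$ consists of unsolvable functions.

(b) Pairs with $K>0$ and $\cZ=\emptyset$ require a nonconstant $H$. To get one, take $K$ without critical points and with $\pa_\nu K<0$ somewhere on each boundary component. Then solve \eqref{eq:phi} for $H$, choosing as $\varphi$ a small positive function whose critical points lie in $\{\pa_\nu K<0\}$. For such pairs on the half sphere, existence alone also follows from \cite[Remark 7.2]{dmo}.

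(c) Theorem \ref{t:3} concerns the $C^1$ topology. It does not decide solvability for a given smooth pair with $\cZ\neq\emptyset$, where Kazdan-Warner obstructions do occur. Nor do we treat functions $K$ that change sign. Density results on the closed sphere are due to Y.Y. Li \cite{yy1} and Ndiaye \cite{nd}.
\end{rem}

The proof of Theorem \ref{t:1}(a) uses the Pohozaev sign argument of Schoen, as developed in \cite{yy1}, \cite{hl1}. However, we neither count bubbles nor show that they are isolated. We follow one nearly highest bubble outwards, and prove that nothing can balance the force exerted on it by $K$ and $H$. Near $\{\cD=1\}$ we use domain variations, an idea taken from \cite{cmr}, together with an integral estimate which holds exactly when $n\geq4$.

Section 2 fixes notation and Section 3 proves Theorem \ref{t:4}. The blow up analysis occupies Sections 4 and 5. Sections 6, 7 and 8 contain the proofs of Theorems \ref{t:1}(b), \ref{t:2} and \ref{t:3}.

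\section{Some preliminaries}

Put $\kappa=\frac{n-2}{2}$. After a conformal change we may assume $h_g=0$, and also $R_g>0$ if $M$ is of positive type. Multiplying $K$ and $H$ by dimensional constants, we write \eqref{eq:P} as the case $\tau=0$ of
\begin{equation}\label{eq:Pt}
Lu:=-\Delta u+hu=Ku^{p-\tau}\ \text{ in }M,\qquad \pa_\nu u=Hu^{q-\tau/2}\ \text{ on }\pa M.
\end{equation}
With this normalization $\cD=H\sqrt{q/|K|}$. Weak solutions belong to $W^{2,t}$ for all $t<\infty$, see \cite{ch}, which justifies the integrations by parts below. For $\tau=0$ the Euler functional is
$$
I(u)=\frac12\int_M(|\n u|^2+hu^2)-\frac1{p+1}\int_MKu_+^{p+1}-\frac1{q+1}\int_{\pa M}Hu_+^{q+1}.
$$

We use normal coordinates at interior points and Fermi coordinates at boundary points. Let $J=\sqrt{\det g}$ and $A=Jg^{-1}$. At the center of the chart $A=\mathrm{Id}$ and $\n J=0$. The only first derivatives of $A$ which may be nonzero there are $\pa_nA^{ab}$, with $a,b<n$, and they form a trace free matrix. In Fermi coordinates $A^{an}\equiv0$ for $a<n$.

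The limit problems have constant coefficients $K\neq0$ and $H$:
\begin{equation}\label{eq:lim}
-\Delta U=KU^p\ \text{ in }\R^n\text{ or }\R^n_+,\qquad \pa_\nu U=HU^q\ \text{ on }\pa\R^n_+.
\end{equation}
We recall their classification \cite{cgs}, \cite{lz}, \cite{csf} and the nondegeneracy of their solutions \cite{hl2}, \cite{cpv}.

\begin{lem}\label{l:cl}
(i) Positive solutions in $\R^n$ exist only for $K>0$. They are multiples of $(\mu^2+|y-y_0|^2)^{-\kappa}$.

(ii) If $K>0$ or $\cD>1$, the positive solutions in $\R^n_+$ are the dilations and horizontal translations of one function
$$
U=\alpha(1+|y|^2+2\beta y_n)^{-\kappa},\qquad \alpha>0,\quad\beta>-1.
$$
If $K<0$ and $\cD=1$ they depend only on $y_n$. If $K<0$ and $\cD<1$ there are none.

(iii) The finite energy solutions of the problem linearized at a bubble $U$ are spanned by $Z_0=-(y\cdot\n U+\kappa U)$ and $Z_l=-\pa_lU$. Here $l\leq n$ in $\R^n$ and $l<n$ in $\R^n_+$.
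\end{lem}

The bubble in (ii) represents a geodesic ball of angular radius $\theta$ in a space form. Rescaling $\varphi$ by a dimensional constant, its energy is
\begin{equation}\label{eq:en}
\varphi=\frac1n\int_{\R^n_+}KU^{p+1}+\frac1{2(n-1)}\int_{\pa\R^n_+}HU^{q+1}>0.
\end{equation}
Since $U$ is a critical point of the limit functional,
\begin{equation}\label{eq:dphi}
\n'\varphi=-\frac{\n'K}{p+1}\int_{\R^n_+}U^{p+1}-\frac{\n'H}{q+1}\int_{\pa\R^n_+}U^{q+1}.
\end{equation}
We also set
$$
b=\frac{\pa_\nu K}{p+1}\int_{\R^n_+}y_nU^{p+1}.
$$
If $K<0$, formula \eqref{eq:phi} shows that $\varphi\to\infty$ and $\pa\log\varphi/\pa\cD\to-\infty$ as $\cD\downarrow1$. Hence, for an admissible pair, $\varphi$ has no critical points near $\{\cD=1\}$, and it attains its minimum if $\Gamma\neq\emptyset$.

\section{Proof of Theorem \ref{t:4}}

{\em Part (a).} We use a divergence identity in the tradition of Obata, Gidas and Spruck \cite{gs}, and Escobar \cite{e1}. Let $m=2\frac{r+1}{r-1}$, so that $m>n$. A suitable multiple $v$ of $u^{-(r-1)/2}$ satisfies
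\begin{equation}\label{eq:v}
v\Delta v=\frac m2(1+|\n v|^2)\ \text{ in }\R^n_+,\qquad \pa_nv=\beta\ \text{ on }\pa\R^n_+,
\end{equation}
with $\beta$ constant. Let $E=\n^2v-\frac{\Delta v}{m}\mathrm{Id}$. Differentiating \eqref{eq:v} gives $v\n\Delta v=mE\n v$. Since $\dv E=\frac{m-1}{m}\n\Delta v$, it follows that $\dv(v^{1-m}E)=0$.

The field $X=\n v-\beta e_n$ is tangent to the boundary, and $E(e_a,e_n)=0$ there for $a<n$. Hence, for a standard cutoff $\eta$ at scale $R$,
$$
\int v^{1-m}(E:\n^2v)\,\eta^{m+1}=-\int v^{1-m}E(X,\n\eta^{m+1}).
$$
We have $E:\n^2v\geq(1-\frac nm)|\n^2v|^2$, and \eqref{eq:v} gives $1+|X|^2\leq Cv|\n^2v|$. Put $Q=v^{1-m}|\n^2v|^2>0$. As $m>3$,
$$
v^{1-m}|E||X|\leq Cv^{\frac32-m}|\n^2v|^{\frac32}
=CQ^{\frac m{m+1}}(v|\n^2v|)^{\frac{3-m}{2(m+1)}}\leq CQ^{\frac m{m+1}}.
$$
H\"older's inequality now yields $\int Q\eta^{m+1}\leq CR^{n-m-1}$. Letting $R\to\infty$ gives $Q\equiv0$, a contradiction.

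\medskip

\noindent{\em Part (b).} We work with continuous functions which are radial in $y'$, using the norm $\sup(1+|y|)^{n-2}|u|$. For $a\in[-1,0]$ let $U_a$ be the bubble with $K=1$ and $H=a$. Choose $\zeta\in C_c^\infty(\R^n_+)$ nonnegative, nonzero and radial in $y'$, supported far from the origin. There $Z_0>0$ for all these $a$. Consider
$$
-\Delta u=u_+^r+\lambda\zeta,\qquad \pa_\nu u=au_+^s,\qquad \int\zeta(u-U_a)=0,
$$
as an integral equation for $(u,\lambda)$, by means of the Neumann Green function.

At $(r,s)=(p,q)$ the linearization at $(U_a,0)$ is Fredholm of index zero. It is injective by Lemma \ref{l:cl}(iii), because $\int\zeta Z_0\neq0$. So for $(r,s)$ close to $(p,q)$ there is a solution with $u>0$ close to $U_a$, depending continuously on $a\in[-1,0]$. Multiplying by $y\cdot\n u+\kappa u$ we find
$$
\frac{\kappa(p-r)}{r+1}\int u^{r+1}+\frac{\kappa(q-s)}{s+1}\,a\int_{\pa\R^n_+}u^{s+1}
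=\lambda\int\zeta\,(y\cdot\n u+\kappa u).
$$
The last integral is close to $-\int\zeta Z_0\neq0$. If $\e$ is small, the left side is positive for $a=0$ and negative for $a=-1$. Thus $\lambda=0$ for some $a\in(-1,0)$. Finally $s\neq\frac{r+1}2$, so the dilations $t^{2/(r-1)}u(ty)$ turn this $a$ into any negative number. \rule{2mm}{2mm}

\section{Blow up analysis without energy bounds}

\begin{pro}\label{p:loc}
Let $n\geq4$ and $(K_k,H_k)\to(K,H)$ in $C^1$, with $K$ nowhere zero. Let $u_k>0$ solve \eqref{eq:Pt} with data $(K_k,H_k)$ and $0\leq\tau_k\to0$, where $\tau_k=0$ if $K<0$. Let $O\subset M$ be open and disjoint from $\cZ$. If $K<0$ and $O$ meets $\{\cD=1\}$, suppose also that $\int_Ou_k^{p+1}$ is bounded. Then $\{u_k\}$ is locally bounded in $O$.
\end{pro}

\begin{pf}
Suppose that $u_k$ blows up at $x_0\in O$. We pass freely to subsequences, usually omit the index $k$, and write $\bar p=p-\tau$, $\bar q=q-\tau/2$.

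\medskip

\noindent{\em Step 1: choice of a bubble.} Fix a closed ball of radius $\rho$ about $x_0$ contained in $O$. Let $\xi_k$ maximize $(\rho-d(\cdot,x_0))^nu_k$ on this ball, and set
$$
\sigma=\rho-d(\xi_k,x_0),\qquad \mu=u(\xi_k)^{-(\bar p-1)/2}.
$$
Then $\sigma^nu(\xi_k)\to\infty$, and $u\leq2^nu(\xi_k)$ within distance $\sigma/2$ of $\xi_k$. Since $\frac{2}{n(p-1)}<\frac12$, we have $\sigma/\sqrt\mu\to\infty$.

Let $\xi_k\to\xi\in O$, and use the chart centered at $\xi$. Put $T=d(\xi_k,\pa M)/\mu$. In {\em case I}, $T\to\infty$ and we set $\xi_k'=\xi_k$. In {\em case II}, $T$ is bounded and $\xi_k'$ is the projection of $\xi_k$ on $\pa M$. The function $v(y)=u(\xi_k'+\mu y)/u(\xi_k)$ solves
\begin{equation}\label{eq:res}
-\dv(\hat A\n v)+\mu^2\hat hv=\hat Kv^{\bar p},\qquad
-\hat A^{nn}\pa_nv=\hat Hv^{\bar q}\ \text{ on the boundary}.
\end{equation}
Here $\hat A,\hat h,\hat K,\hat H$ denote $A,Jh,JK_k,JH_k$ evaluated at $\xi_k'+\mu y$. We write $B_r$ for the ball intersected with the domain, and $\pa_1B_r$, $\pa_2B_r$ for the flat and spherical parts of its boundary.

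With $R=\mu^{-1/2}$ we have $v\leq2^n$ on $B_{4R}$. Hence $v$ converges in $C^1_{loc}$ to a positive solution $U$ of \eqref{eq:lim} with the coefficients of $\xi$. The one dimensional solutions have $\int U^{p+1}=\infty$, so our hypotheses exclude them. By Lemma \ref{l:cl}, $U$ is a bubble, with $K(\xi)>0$ in case I and $\xi\in\Gamma$ in case II. Let $\alpha=\lim_{y\to\infty}|y|^{n-2}U(y)$.

Let $r$ be the largest radius such that $v\leq2U$ in $B_r$, subject to $r\leq R$ and, in case I, to $r\leq T/2$. Then $r\to\infty$ and $\mu r\to0$. Elliptic estimates give
\begin{equation}\label{eq:dec}
v+(1+|y|)|\n v|\leq C(1+|y|)^{2-n}\quad\text{in }B_{3r/4}.
\end{equation}

\noindent{\em Step 2: the far field.} Let $w(y)=r^{n-2}v(ry)$. Its domain converges to $\R^n$ or to a half space. In the equation for $w$ the principal coefficients tend to the identity. All other coefficients, including the one on the boundary, tend to zero locally uniformly. Therefore, for each fixed $\Lambda$, the function $\min(w,\Lambda)$ is a Neumann supersolution up to bounded terms which tend uniformly to zero. This is true whatever the signs of $K$ and $H$.

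By Caccioppoli's inequality these truncations are bounded in $H^1_{loc}$. So $w\to W$ almost everywhere, and every $\min(W,\Lambda)$ is a Neumann supersolution of the Laplace equation. After even reflection, if there is a boundary, $W$ is a nonnegative superharmonic function on $\R^n$.

In $B_1\setminus\{0\}$ the convergence is in $C^1_{loc}$, and $W$ is harmonic with $W\leq2\alpha|y|^{2-n}$. Integrate \eqref{eq:res} over $B_{r/2}$. By dominated convergence, the flux of $v$ through $\pa_2B_{r/2}$ tends to the flux of $U$ at infinity. The Riesz decomposition then gives
\begin{equation}\label{eq:W}
W=\alpha|y|^{2-n}+G,
\end{equation}
where $G\geq0$ is superharmonic in $\R^n$ and harmonic in $B_1$. If $T/r$ is bounded in case I, then $G$ contains the reflected pole, so $G(0)>0$.

\medskip

\noindent{\em Step 3: the Pohozaev identity.} Let $X=y+e$, where $e$ is a fixed vector, horizontal in case II. Multiply \eqref{eq:res} by $X\cdot\n v+\kappa v$ and integrate over $B_{r/2}$. We obtain
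\begin{align}
&\kappa\tau\left(\int\frac{\hat Kv^{\bar p+1}}{\bar p+1}+\frac12\int_{\pa_1}\frac{\hat Hv^{\bar q+1}}{\bar q+1}\right)
+\int\frac{(X\cdot\n\hat K)v^{\bar p+1}}{\bar p+1}+\int_{\pa_1}\frac{(X\cdot\n\hat H)v^{\bar q+1}}{\bar q+1}\nonumber\\
&\qquad-\frac12\int(X\cdot\n\hat A)\n v\cdot\n v+\mu^2\int\hat hv(X\cdot\n v+\kappa v)
=\int_{\pa_2}\mathcal B+o(r^{2-n}),\label{eq:poh}
\end{align}
where
$$
\mathcal B=(\hat A\n v\cdot\nu)(X\cdot\n v+\kappa v)-\tfrac12(\hat A\n v\cdot\n v)\,X\cdot\nu.
$$
By \eqref{eq:W} and the usual computation (see \cite[Proposition 4.2]{dmo}), the right side equals $(-c\,G(0)+o(1))r^{2-n}$ with $c>0$.

On the left we use \eqref{eq:dec} and dominated convergence. The coefficient of $\tau$ tends to a number $c_1>0$; in case II this follows from \eqref{eq:en}. The term containing $\hat h$ is $O(\mu^2\log r)=o(\mu)$.

Since $n\geq4$, the function $(1+|y|)|\n U|^2$ is integrable. So the term containing $\n\hat A$, divided by $\mu$, tends to a multiple of $\int X_n\,\pa_nA^{ab}(\xi)\,\pa_aU\pa_bU$. This integral vanishes, because the matrix is trace free and $U$ is radial in $y'$ about its center.

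The two remaining terms equal $(c_2+o(1))\mu$, and we can choose $e$ so that $c_2>0$. Let $y_0$ be the center of $U$, taken on the boundary in case II. In case I choose $X=y-y_0+\n K(\xi)$. Then
$$
c_2=\frac{|\n K(\xi)|^2}{p+1}\int U^{p+1}>0,
$$
since $\xi\notin\cZ$. In case II choose $X=y-y_0-\Theta\n'\varphi(\xi)$. By \eqref{eq:dphi},
$$
c_2=-\frac{\pa_\nu K(\xi)}{p+1}\int y_nU^{p+1}+\Theta|\n'\varphi(\xi)|^2.
$$
This is positive for large $\Theta$, again since $\xi\notin\cZ$. Thus \eqref{eq:poh} becomes
$$
r^{n-2}\big[(c_1+o(1))\tau+(c_2+o(1))\mu\big]=-c\,G(0)+o(1).
$$
As $G\geq0$, the strong minimum principle gives
\begin{equation}\label{eq:G0}
G\equiv0,\qquad r^{n-2}\mu\to0,\qquad r^{n-2}\tau\to0.
\end{equation}
In particular $r^\tau\to1$, and $T/r\to\infty$ in case I. Moreover $R^{n-2}\mu\geq1$, so $r<R$ for large $k$. By the maximality of $r$, there is a point $y_k$ with
\begin{equation}\label{eq:touch}
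|y_k|=r,\qquad v(y_k)=2U(y_k).
\end{equation}

\noindent{\em Step 4: conclusion.} On the annulus $r/4\leq|y|\leq2r$, let $\delta(y)$ be the distance to the two bounding spheres. Let $z$ maximize $\delta^2v^{\bar p-1}$.

Suppose first that this maximum is bounded. Harnack's inequality then bounds $w$ near $\{|y|=1\}$. So $w\to\alpha|y|^{2-n}$ uniformly there, which contradicts \eqref{eq:touch}.

Otherwise $\lambda:=v(z)^{-(\bar p-1)/2}=o(r)$, and $v\leq Cv(z)$ within distance $4\lambda$ of $z$. Note that $\lambda\geq c$, because $v\leq2^n$. Put
$$
z'=z+\lambda e_n,\qquad \ell=r/\lambda,\qquad \tilde v(y)=v(z'+\lambda y)/v(z).
$$
Any boundary in the domain of $\tilde v$ lies in $\{y_n\leq-1\}$, and Harnack's inequality gives $\tilde v\geq c$ in $B_1$. Let $\tilde L$ be the rescaled linear operator, with principal part $\tilde A$, and let $\tilde\pa$ be its conormal derivative. In $B_{2\ell}$ we have
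\begin{equation}\label{eq:sup}
\tilde L\tilde v\geq-C\tilde v^{\bar p},\qquad \tilde\pa\tilde v\geq-C\tilde v^{\bar q}.
\end{equation}

We construct a subsolution. With $D=(\tilde A(0)^{-1}y\cdot y)^{1/2}$, set
$$
\Psi=D^{2-n}+D^{\frac32-n}-2\ell^{-\frac12}D^{\frac52-n},\qquad \tfrac12\leq D\leq\ell.
$$
For the operator frozen at the origin,
$$
\dv(\tilde A(0)\n\Psi)\geq c\big(D^{-n-\frac12}+\ell^{-\frac12}D^{\frac12-n}\big).
$$
The errors due to the variable coefficients are $O(\mu\lambda D^{1-n})$. They are absorbed by the second term, since $\mu\lambda\ell=\mu r\to0$. Where $\Psi\geq0$ we also have $\Psi'(D)\leq-\frac12D^{1-n}$. Hence, on that set,
$$
\tilde L\Psi\leq-cD^{-n-\frac12},\qquad \tilde\pa\Psi\leq-cD^{-n}.
$$
Since $\ell\leq Cr$, the quantity $\ell^\tau$ is bounded. So $\Psi_+^{\bar p}\leq CD^{-n-2}$ and $\Psi_+^{\bar q}\leq CD^{-n}$.

For a small fixed $\e>0$, the function $\e\Psi$ therefore satisfies the inequalities opposite to \eqref{eq:sup} wherever it is positive. It lies below $\tilde v$ on $\{D=\frac12\}$ and is negative on $\{D=\ell\}$. Test the difference with $(\e\Psi-\tilde v)_+$. The nonlinear terms are monotone, and the zero order term of $\tilde L$ is absorbed by Poincar\'e's inequality. We get $\tilde v\geq\e\Psi$, whence
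$$
v(y)\geq c\,v(z)\lambda^{n-2}|y-z'|^{2-n}\geq c'|y-z'|^{2-n}
\qquad\text{for }\lambda\leq|y-z'|\leq r/32.
$$
The last inequality holds because $v(z)\lambda^{n-2}$ is a negative power of $v(z)\leq2^n$. In the limit, $W$ has a pole at $\lim z'/r\neq0$. This contradicts \eqref{eq:W} and \eqref{eq:G0}.
\end{pf}

\section{The set $\{\cD=1\}$ and the proof of Theorem \ref{t:1}(a)}

By Proposition \ref{p:loc}, it remains to bound the volume near $\{\cD=1\}$ when $K<0$. Fix a smooth vector field $X$ on $\pa M$ with $X\cD>0$ on that set. For small $\delta>0$, put
$$
\Sigma=\{|\cD-1|\leq\delta\},\qquad N=\Sigma\times[0,\delta]
$$
in Fermi coordinates. We may assume that $N\cap\cZ=\emptyset$, and that $X\cD\geq c_0>0$ on $\Sigma$ with $c_0$ independent of $\delta$.

\begin{lem}\label{l:vol}
If $\delta$ is small, then $\cV:=\int_Nu_k^{p+1}$ is bounded.
\end{lem}

\begin{pf}
Suppose $\cV\to\infty$. By Proposition \ref{p:loc} and elliptic estimates, $u=u_k$ is bounded in $C^1$ on compact subsets of $N\setminus\{\cD=1\}$. So in integrations by parts over $N$, the top and lateral faces contribute $O(1)$.

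Note that $p+1=2q$. We have
$$
\int_\Sigma u^{q+1}\leq(q+1)\int_Nu^q|\pa_nu|+o(\cV).
$$
Testing the equation with $u$, we deduce
$$
\int_N|\n u|^2+\int_\Sigma u^{q+1}\leq C\cV,
$$
with $C$ independent of $\delta$. It follows that the integrals of $u^2$ and $u|\n u|$ over $N$ are $o(\cV)$. The same holds for the integral of $\omega(x_n)(|\n u|^2+u^{2q})$, for any function $\omega$ with $\omega(x_n)\to0$ as $x_n\to0$.

Let $\gamma=\sqrt{|K|/q}$ on $\pa M$, so that $H=\cD\gamma$. For $\psi\in C(\pa M)$ define
\begin{align*}
a(\psi)&=\int_N\psi(\pa_nu)^2, & t(\psi)&=\int_N\psi|\n'u|^2,\\
V(\psi)&=\int_N\psi\gamma^2u^{2q}, & S(\psi)&=\int_\Sigma\psi\gamma u^{q+1}.
\end{align*}
We write $\approx$ for equality up to $O(\delta\cV)+o(\cV)$, with constants independent of $\delta$. Testing the equation with $\psi u$ and with $\psi x_n\pa_nu$ gives
$$
a+t+qV\approx S,\qquad a\approx t+V.
$$
These relations hold first for Lipschitz $\psi$, and then for continuous $\psi$ by uniform approximation. Hence $S\approx2t+(q+1)V$.

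On the other hand, for $\psi=1$,
$$
S=-(q+1)\int_N\gamma u^q\pa_nu+o(\cV)\leq\frac{q+1}2(a+V)+o(\cV).
$$
Combining these relations, we obtain
$$
\frac{3-q}{2}\,t(1)\leq O(\delta\cV)+o(\cV).
$$
Since $n\geq4$, we have $q<3$. Therefore, for every $\psi$,
\begin{equation}\label{eq:1d}
t\approx0,\qquad a\approx V,\qquad S\approx(q+1)V.
\end{equation}

Finally, extend $X$ independently of $x_n$ and test the equation with $X\cdot\n u$. The term quadratic in $\n'u$ is $O(t(1))$, so
$$
\frac1{q+1}S\big(X\cD+\dv X+X\log\gamma\big)-\frac12(a+t+V)(\dv X)-V(X\log\gamma)\approx0.
$$
By \eqref{eq:1d} this reduces to $V(X\cD)\approx0$. But $V(X\cD)\geq c\cV$ with $c>0$ independent of $\delta$. This is a contradiction when $\delta$ is small.
\end{pf}

Proposition \ref{p:loc} now applies also near $\{\cD=1\}$, and Theorem \ref{t:1}(a) follows.

\section{Proof of Theorem \ref{t:1}(b)}

We build solutions with one or two bubbles, and absorb the Lagrange multipliers into $K$. Norms are those of $H^1(M)$ and its dual.

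Suppose first that $x_0\in\Gamma$, $\n'\varphi(x_0)=0$ and $b(x_0)\geq0$. For $\xi\in\pa M$ near $x_0$, use Fermi coordinates centered at $\xi$ and a fixed cutoff $\eta$. Set
$$
V=\eta\,\mu^{-\kappa}U(\cdot/\mu),\qquad \hat Z_l=\eta\,\mu^{-\kappa}Z_l(\cdot/\mu),
$$
where $U$ is the bubble with the coefficients of $\xi$. Expand $K$, $H$, $A$ and $J$ to first order. The contribution of $\pa_nA^{ab}$ to $I'(V)\hat Z_l$ vanishes by symmetry, as in Section 4. Since $n\geq4$, we get
$$
\|I'(V)\|+\|I''(V)\hat Z_l\|=o(\mu^{1/2})
$$
and, by \eqref{eq:dphi},
\begin{equation}\label{eq:one}
I'(V)\hat Z_0=b(\xi)\mu+o(\mu),\qquad I'(V)\hat Z_l=\mu\,\pa_l\varphi(\xi)+o(\mu)\quad(l\geq1).
\end{equation}

If $b(x_0)=0$, let $W=V$ with $\xi=x_0$. If $b(x_0)>0$, let $W=V_1+V_2$, with the same $\mu$ and with centers $\xi_1,\xi_2\to x_0$ at a distance $d\gg\mu$. Put $\e=(\mu/d)^{n-2}$. On the scale of one bubble, the other is asymptotic to the constant $\alpha\mu^\kappa d^{2-n}$. The standard interaction estimates \cite{ba} give
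\begin{align*}
&\|I'(W)\|+\|I''(W)\hat Z_{il}\|=o(\mu^{1/2}+\e^{1/2}),\\
&I'(W)\hat Z_{il}=I'(V_i)\hat Z_{il}-\alpha F_l\,\e+o(\e),
\end{align*}
where
$$
F_l=p\int KU^{p-1}Z_l+q\int_{\pa\R^n_+}HU^{q-1}Z_l.
$$
By the linearized equation, $F_l$ is the inward flux of $Z_l$ at infinity. Thus $F_l=0$ for $l\geq1$, while $F_0>0$ because $Z_0\sim\kappa\alpha|y|^{2-n}$.

Choose $d$ so that $\alpha F_0\e=b(x_0)\mu$. Then $d$ has order $\mu^{(n-3)/(n-2)}$, so $\mu\ll d\ll1$ as required. In both cases,
\begin{equation}\label{eq:small}
\|I'(W)\|+\|I''(W)\hat Z_{il}\|=o(\mu^{1/2}),\qquad I'(W)\hat Z_{il}=o(\mu).
\end{equation}

Pick $\zeta_l\in C_c^\infty(\R^n_+)$ with $\int\zeta_lZ_{l'}=\delta_{ll'}$ for the bubble at $x_0$. Let $\zeta_{il}=\mu^{-\kappa-2}\zeta_l(\cdot/\mu)$ in the chart at $\xi_i$. By Lemma \ref{l:cl}(iii) and the coercivity of $L$, the usual Lyapunov-Schmidt reduction yields $\phi$, orthogonal to all $\hat Z_{il}$, and numbers $c_{il}$ such that
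$$
I'(W+\phi)=\sum c_{il}\zeta_{il},\qquad \|\phi\|+|c|\leq C\|I'(W)\|=o(\mu^{1/2}).
$$
Test this equation with $\hat Z_{il}$. Since $|\hat Z_{il}|\leq CW$, the nonlinear remainder is $O(\|\phi\|^2)$. So \eqref{eq:small} improves the bound on $c$ to $|c|=o(\mu)$.

Let $u=W+\phi$. After rescaling at $\xi_i$, it tends to $U$ in $H^1_{loc}$, hence in $C^1_{loc}$ by elliptic regularity. In particular $u>0$ on the supports of the $\zeta_{il}$. Testing with $u_-$ and applying the maximum principle shows that $u>0$ on $M$. Thus $u$ solves \eqref{eq:Pt} with $\tau=0$ and data $(K_\mu,H)$, where
$$
K_\mu=K+u^{-p}\sum c_{il}\zeta_{il},\qquad \|K_\mu-K\|_{C^1}\leq C|c|/\mu\to0.
$$

The remaining case is $K(x_0)>0$ and $\n K(x_0)=0$. Fix an interior point $\xi$ near $x_0$, and repeat the construction with one bubble of $\R^n$. The analogue of \eqref{eq:one} gives
$$
\limsup_{\mu\to0}\|K_\mu-K\|_{C^1}\leq C|\n K(\xi)|.
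$$
We conclude by letting $\xi\to x_0$. \rule{2mm}{2mm}

\begin{rem}\label{r:ind}
Since $Z_0$ changes sign, the second variation at $U$ is negative on some compactly supported function. Hence the solutions just constructed have positive Morse index.
\end{rem}

\section{Proof of Theorem \ref{t:2}}

The upper bound follows from Theorem \ref{t:1}(a). Testing the equation with $u$ and using coercivity gives $\max u\geq c>0$. Harnack's inequality and elliptic estimates give the other bounds.

\medskip

\noindent{\em The case $K>0$.} Let $\Xi(f_1,f_2)$ be the solution of $Lv=f_1$, $\pa_\nu v=f_2$. The map
$$
T_{\tau,H}(u)=\Xi\big(Ku_+^{p-\tau},Hu_+^{q-\tau/2}\big)
$$
is compact on $C(M)$. Its fixed points are $0$ and the positive solutions of \eqref{eq:Pt}. The degree in the statement is that of $\mathrm{Id}-T_{0,H}$ on a large ball with a small ball removed. On the small ball the degree is $1$. So it suffices to show that it is $0$ on the large ball.

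Fix $\tau_0\in(0,p-1)$. First increase $\tau$ from $0$ to $\tau_0$, and then replace $H$ by $tH$, with $t$ going from $1$ to $0$. The solutions stay bounded along this homotopy. Indeed, blow up with $\tau\to0$ is excluded by Proposition \ref{p:loc}. If $\tau$ has a positive limit, rescaling at a maximum point produces a positive solution of a subcritical equation in $\R^n$ or $\R^n_+$. This is excluded by \cite{gs} and Theorem \ref{t:4}(a).

Finally, as in \cite{fln}, consider
$$
Lu=K(u_++t)^{p-\tau_0},\qquad \pa_\nu u=0,\qquad t\geq0.
$$
Testing with the first eigenfunction shows that there is no solution for large $t$. The same rescaling bounds the solutions for bounded $t$. Thus the degree on the large ball is $0$.

\medskip

\noindent{\em The case $K<0$.} Let $\xi$ minimize $\varphi$. Since $\cZ=\emptyset$, we have $\pa_\nu K(\xi)<0$. Let $I_0$ be the limit functional with the coefficients of $\xi$.

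For $\vartheta>0$ let $U_\vartheta$ be the bubble with scalar curvature $K(\xi)$ and angular radius $\vartheta$. Its boundary coefficient $H_\vartheta$ is proportional to $\coth\vartheta$, and equals $H(\xi)$ at $\vartheta=\theta(\xi)$. Its boundary area $P(\vartheta)=\int_{\pa\R^n_+}U_\vartheta^{q+1}$ is proportional to $\sinh^{n-1}\vartheta$. The equation for $U_\vartheta$ gives
$$
\frac{d}{d\vartheta}I_0(U_\vartheta)=\frac{H_\vartheta-H(\xi)}{q+1}\,P'(\vartheta).
$$
So this path starts from $0$, reaches its maximum $\varphi(\xi)$ at $\theta(\xi)$, and then has energy tending to $-\infty$.

Transplant the path to $M$ at scale $\mu$, as in Section 6. Uniformly for $\vartheta$ in compact intervals, the energy becomes
$$
I_0(U_\vartheta)+\mu\,\frac{\pa_\nu K(\xi)}{p+1}\int y_nU_\vartheta^{p+1}+o(\mu).
$$
Join the initial point to $0$ by a segment. For small $\mu$, we obtain a path from $0$ to a point of negative energy along which $I<\min\varphi$.

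Let $I_\lambda$ and $\varphi_\lambda$ correspond to the data $(\lambda K,H)$. For $\lambda$ near $1$, the mountain pass level with the same endpoints satisfies
$$
0<c_\lambda<\min\varphi_\lambda.
$$
The inequality $\int_{\pa M}u_+^{q+1}\leq C\|u\|\,\|u_+^q\|_{L^2}$ shows that $I_\Lambda$ is coercive for large $\Lambda$. Moreover $I_\lambda=I_\Lambda-(\Lambda-\lambda)B$ with $B\geq0$. By Struwe's monotonicity trick, in the form of \cite[Theorem 1.1]{je}, for almost every $\lambda$ near $1$ there is a bounded Palais-Smale sequence at level $c_\lambda$.

If its weak limit were zero, the bubble decomposition \cite{st} would write $c_\lambda$ as a sum of energies of nontrivial finite energy solutions of \eqref{eq:lim}. By Lemma \ref{l:cl}, this would give $c_\lambda\geq\min\varphi_\lambda$, which is false. So the weak limit is a positive solution $u_\lambda$.

By Theorem \ref{t:1}(a), the functions $u_\lambda$ stay bounded as $\lambda\to1$, and their maxima are bounded away from zero. A subsequence converges to a solution of \eqref{eq:P}. \rule{2mm}{2mm}

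\section{Proof of Theorem \ref{t:3}}

\begin{lem}\label{l:nd}
Let $u$ be a solution with data $(K,H)$ and positive Morse index. Arbitrarily close to $(u,K)$ in $C^1\times C^1$ there is a pair $(\tilde u,\tilde K)$ such that $\tilde u$ is a nondegenerate solution with data $(\tilde K,H)$.
\end{lem}

\begin{pf}
Let $\psi$ be smooth, small in $C^3$, and compactly supported in the interior of $M$. Then $u+\psi$ is a solution for
$$
K_\psi=\frac{L(u+\psi)}{(u+\psi)^p},
$$
and $K_\psi$ is $C^1$ close to $K$. The linearized operator is $L-p\,L(u+\psi)/(u+\psi)$, with a boundary condition independent of $\psi$. It still has a negative eigenvalue. Choose $\psi$ in a small open ball so that the kernel has least dimension, and rename $u+\psi$ as $u$.

Suppose that $\phi\neq0$ belongs to the kernel. By minimality and first order perturbation theory,
$$
\int\phi^2u^{-2}(uL\psi-\psi Lu)=0
$$
for every compactly supported $\psi$. Taking $\psi=u\zeta$, this says that $\dv\big(u^2\n(\phi/u)^2\big)=0$. By the strong maximum principle $\phi$ has no interior zero. So $0$ is the first eigenvalue, a contradiction.
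\end{pf}

The functions $K$ for which $(K,H)$ is admissible form an open dense subset of $\mathcal K$. Indeed, if $K<0$ then $H>0$ near $\{\cD=1\}$. We may thus approximate $\cD$ there by a smooth function having $1$ as a regular value, and solve for $K$.

Within this subset, let $\mathcal A$ be the open set where $\cZ=\emptyset$, and let $\mathcal C$ be the interior of its complement. Then $\mathcal A\cup\mathcal C$ is open and dense in $\mathcal K$.

For $K\in\mathcal A$, Theorem \ref{t:2} shows that the solution set is nonempty and compact. The derivative of the equation with respect to $K$ is multiplication by $-u^p$, whose range is dense. By the Sard-Smale theorem, all solutions are nondegenerate for $K$ in a residual subset of $\mathcal A$. For such $K$ they are finite in number.

Let $\mathcal C_j$ be the set of $K\in\mathcal C$ having a nondegenerate solution with $\max u>j$. It is open by the implicit function theorem. It is dense in $\mathcal C$ by Theorem \ref{t:1}(b), Remark \ref{r:ind} and Lemma \ref{l:nd}. Hence the problem is solvable on the open dense set $\mathcal A\cup\mathcal C_1$, and it has infinitely many solutions on the residual subset $\bigcap_j\mathcal C_j$ of $\mathcal C$. \rule{2mm}{2mm}

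\begin{thebibliography}{99}

\bibitem{ab1} Ahmedou M., Ben Ayed M., The Nirenberg problem on half spheres: a bubbling off analysis, arXiv:2108.08608.

\bibitem{ab2} Ahmedou M., Ben Ayed M., Non simple blow ups for the Nirenberg problem on half spheres, arXiv:2012.11728.

\bibitem{alm} Ambrosetti A., Li Y.Y., Malchiodi A., On the Yamabe problem and the scalar curvature problems under boundary conditions, Math. Ann. 322 (2002).

\bibitem{ba} Bahri A., Critical points at infinity in some variational problems, Pitman Research Notes in Mathematics 182, 1989.

\bibitem{beo} Ben Ayed M., El Mehdi K., Ould Ahmedou M., The scalar curvature problem on the four dimensional half sphere, arXiv:math/0303039.

\bibitem{cgs} Caffarelli L., Gidas B., Spruck J., Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989).

\bibitem{cl} Chen C.C., Lin C.S., Estimates of the conformal scalar curvature equation via the method of moving planes, Comm. Pure Appl. Math. 50 (1997).

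\bibitem{ch} Cherrier P., Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes, J. Funct. Anal. 57 (1984).

\bibitem{csf} Chipot M., Shafrir I., Fila M., On the solutions to some elliptic equations with nonlinear Neumann boundary conditions, Adv. Differential Equations 1 (1996).

\bibitem{cmr} Cruz-Bl\'azquez S., Malchiodi A., Ruiz D., Conformal metrics with prescribed scalar and mean curvature, J. Reine Angew. Math. 789 (2022).

\bibitem{cpv} Cruz-Bl\'azquez S., Pistoia A., Vaira G., Clustering phenomena in low dimensions for a boundary Yamabe problem, Ann. Sc. Norm. Super. Pisa Cl. Sci.

\bibitem{fln} de Figueiredo D.G., Lions P.L., Nussbaum R.D., A priori estimates and existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61 (1982).

\bibitem{dmo} Djadli Z., Malchiodi A., Ould Ahmedou M., Prescribing scalar and boundary mean curvature on the three dimensional half sphere, arXiv:math/0211227.

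\bibitem{e1} Escobar J., Uniqueness theorems on conformal deformation of metrics, Sobolev inequalities, and an eigenvalue estimate, Comm. Pure Appl. Math. 43 (1990).

\bibitem{e2} Escobar J., The Yamabe problem on manifolds with boundary, J. Differential Geom. 35 (1992).

\bibitem{gs} Gidas B., Spruck J., Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981).

\bibitem{gkmw} Gong L., Kim S., Musso M., Wei J., On critical dimensions for compactness in the boundary Yamabe problem, I and II, arXiv:2609.39945 and arXiv:2610.10485.

\bibitem{hl1} Han Z.C., Li Y.Y., The Yamabe problem on manifolds with boundary: existence and compactness results, Duke Math. J. 99 (1999).

\bibitem{hl2} Han Z.C., Li Y.Y., The existence of conformal metrics with constant scalar curvature and constant boundary mean curvature, Comm. Anal. Geom. 8 (2000).

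\bibitem{je} Jeanjean L., On the existence of bounded Palais-Smale sequences and application to a Landesman-Lazer-type problem set on $\R^N$, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999).

\bibitem{yy1} Li Y.Y., Prescribing scalar curvature on $S^n$ and related problems, Part I, J. Differential Equations 120 (1995).

\bibitem{yn} Li Y.Y., The Nirenberg problem in a domain with boundary, Topol. Methods Nonlinear Anal. 6 (1995).

\bibitem{lzh} Li Y.Y., Zhang L., Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, J. Anal. Math. 90 (2003).

\bibitem{lz} Li Y.Y., Zhu M., Uniqueness theorems through the method of moving spheres, Duke Math. J. 80 (1995).

\bibitem{nd} Ndiaye C.B., Multiple solutions for the scalar curvature problem on the sphere, Comm. Partial Differential Equations 31 (2006).

\bibitem{st} Struwe M., A global compactness result for elliptic boundary value problems involving limiting nonlinearities, Math. Z. 187 (1984).

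\end{thebibliography}
\end{document}
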